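\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\sfL}{{\sf L}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Leb}{\mathcal L}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Equivalence of the two notions of tangent bundle\\ without rectifiability assumptions}
\author{Claude}
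\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Lipschitz differentiability space whose blow-ups are almost everywhere Euclidean is covered, up to a negligible set, by $(1+\eps)$-biLipschitz charts sending the reference measure to an absolutely continuous one. Nothing is assumed about densities, Hausdorff measures, the dimension of the differentiable structure or the rate of convergence of the rescalings.

Consequently the identification of the tangent module with the $L^2$-sections of the Gromov-Hausdorff tangent bundle, obtained by Gigli and Pasqualetto on strongly rectifiable PI spaces, holds on every PI space with Euclidean blow-ups.

The Euclidean norm cannot be replaced by an arbitrary one: we build a PI space whose blow-ups are almost everywhere a $3$-dimensional normed space and whose tangent module has dimension $2$.
\end{abstract}

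\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A metric measure space $(\X,\sfd,\mm)$ has two candidates for the role of tangent bundle. The analytic one is Gigli's tangent module $L^2(T\X)$, built from Sobolev functions \cite{Gi}. The geometric one is the collection $T_{\rm GH}\X$ of the blow-ups of $\X$. Gigli and Pasqualetto \cite{GP} proved that $L^2(T\X)$ is isometric to the space $L^2(T_{\rm GH}\X)$ of sections of this collection when $\X$ is a PI space and is \emph{strongly $\mm$-rectifiable}. The latter means that for every $\eps>0$ almost all of $\X$ is covered by $(1+\eps)$-biLipschitz Euclidean charts under which $\mm$ becomes absolutely continuous. The Poincar\'e inequality was later dispensed with. Improving on the revised version of \cite{GP}, Ikonen, Pasqualetto and Soultanis \cite{IPS} showed that on any strongly $\mm$-rectifiable space the first module embeds isometrically in the second, and characterized when the embedding is onto.

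In these results the charts are a hypothesis. Yet to form $T_{\rm GH}\X$ one only needs the blow-ups to be Euclidean almost everywhere, and one may ask whether this is enough. The difficulty is that flatness at each single scale does not add up: the Reifenberg theorem of Cheeger and Colding \cite{CC} gives biLipschitz charts only if the errors are summable over the scales. Each blow-up is known to project onto the analytic tangent space \cite{CKS}, but it could have further directions which no differential detects.

Our main result, Theorem \ref{thm:main}, states that this does not happen, even if we only assume that Rademacher's theorem holds on $\X$:
\[
\text{Lipschitz differentiability}\ +\ \text{Euclidean blow-ups}
\quad\Longrightarrow\quad\text{strong $\mm$-rectifiability}.
\]
In particular \emph{$L^2(T\X)$ and $L^2(T_{\rm GH}\X)$ are isometrically isomorphic on every PI space with Euclidean blow-ups}. If porous sets are negligible, for instance if $\mm$ is doubling, the implication is an equivalence (Corollary \ref{cor:char}). On PI spaces a small amount of flatness, depending only on the dimension and on the PI constants, already gives rectifiability (Corollary \ref{cor:eps}).

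\bigskip

The closest rectifiability criteria all require information that we do not have. Bate \cite{Ba22} deduces rectifiability from flat tangents for sets of finite $\mathcal H^n$-measure and positive lower density. Bate and Li \cite{BL} assume positive and finite $n$-densities and an $n$-dimensional differentiable structure. David and Kleiner \cite{DK} treat blow-ups homeomorphic to the plane, assuming two independent Alberti representations. Caama\~no, Eriksson-Bique and Soultanis \cite{CES} assume a biLipschitz embedding in a Banach space with the Radon-Nikod\'ym property. For $\X=\R^n$ our statement follows from the converse of Rademacher's theorem of De Philippis and Rindler \cite{DPR}, which we do not use. Kleiner and Schioppa \cite[Question 1.3]{KS} asked what the analytic dimension of a PI space can be when its blow-ups are homeomorphic to $\R^n$; see also \cite[Question 1.1]{DK}. Our theorem shows that it is $n$ when they are isometric to $\R^n$.

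\bigskip

Let us describe the proof. To each small ball we attach the least energy needed to impose affine boundary values, and in Section \ref{sec:energy} we select a ball where this energy is almost maximal. Such a ball satisfies a variational inequality: on average, distances cannot expand when we pass to smaller scales. In Section \ref{sec:model} we follow a fixed system of coordinates down the scales until it deviates by a small amount $\eta$ from an isometry. Down to that point, $\X$ is described by a Riemannian metric on $\R^n$ which is $C\eta$-close to the flat one. In Section \ref{sec:flat} we use the variational inequality and the eikonal inequalities \emph{in all directions} to prove that this metric is flat, and that the coordinates are isometric, up to an error much smaller than $\eta$. Hence the construction stops only on a small set.

Several ingredients are adapted from elsewhere. Subadditive cell energies come from homogenization \cite{DM}, and the stopping time is modelled on the corona constructions of David and Semmes \cite{DS}. The Fourier argument of Lemma \ref{lem:averaging} is a form of velocity averaging \cite{GLPS}. The non-differentiable function of Proposition \ref{prop:good} follows the scheme of \cite{Ba15,Sc}.

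\bigskip

Finally, in Section \ref{sec:example} we show that the theorem is false if `Euclidean' is replaced by `normed', even on PI spaces. The example uses the vector fields $\partial_x$ and $\partial_y+\alpha(x)\partial_z$, with which Eriksson-Bique and Le Donne \cite{EL} recently built PI manifolds of non-integer dimension. Their functions $\alpha$ are continuous, with oscillation decaying at a power rate. We need a function whose oscillation is slowly varying.

\section{Preliminaries}
\subsection{Metric Measure Spaces}

A \emph{metric measure space} $(\X,\sfd,\mm)$ is a complete separable metric space with a Borel measure that is finite on bounded sets. Open balls are denoted by $B_r(x)$ in $\X$ and by $\B_r(z)$ in $\R^n$. We put $\B_r:=\B_r(0)$ and $\omega_n:=\Leb^n(\B_1)$. The scalar product of two matrices is written $A:A'$. As in \cite{GP}, a \emph{PI space} is a doubling space with a weak $(1,2)$-Poincar\'e inequality.

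For $f:\X\to\R$ we denote by $\lip f(x)$ and $\underline{\lip}\,f(x)$ the upper and the lower limit of $r^{-1}\sup_{B_r(x)}|f-f(x)|$ as $r\downarrow0$. We call $\X$ a \emph{Lipschitz differentiability space} if it is covered by countably many Borel sets $U$, each with a Lipschitz map $\varphi:\X\to\R^k$, $k\geq0$, such that for every Lipschitz $f$ and $\mm$-a.e.\ $x\in U$ there is a unique $\xi\in\R^k$ with $\lip(f-\xi\cdot\varphi)(x)=0$. PI spaces have this property \cite{Ch}.

In a Lipschitz differentiability space porous sets are negligible \cite[Theorem 2.4]{BS}, that is,
\begin{equation}\label{eq:porous}
\lip\big(\sfd(\cdot,S)\big)=0\quad\mm\text{-a.e.\ on }S,\qquad\text{for every closed }S\subset\X.
\end{equation}
Moreover $\limsup_{r\downarrow0}\mm(B_{2r}(x))/\mm(B_r(x))<\infty$ for $\mm$-a.e.\ $x$ \cite[Corollary 2.6]{BS}, so that the Vitali covering theorem and the Lebesgue density theorem hold \cite[Section 3.4]{HKST}. Finally, by \cite{Sc} (see also \cite[Theorem 1.10]{CKS}),
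\begin{equation}\label{eq:liplip}
\lip f=\underline{\lip}\,f\quad\mm\text{-a.e.,}\qquad\text{for every Lipschitz }f:\X\to\R.
\end{equation}

\subsection{Charts and Tangent Modules}

An \emph{$\eps$-chart of dimension $n$} is a compact set $U$ of positive measure together with a map $\varphi:U\to\R^n$ which is $(1+\eps)$-biLipschitz with its image and satisfies $\varphi_*(\mm|_U)\ll\Leb^n$. The space is \emph{strongly $\mm$-rectifiable} if there is a Borel partition $(A_k)_{k\geq0}$ of $\X$ such that, for every $\eps>0$, almost all of $A_k$ is covered by countably many $\eps$-charts of dimension $k$.

We say that \emph{the blow-up at $x$ is $\R^n$} if $(\X,\sfd/r,x)$ converges to the Euclidean space $\R^n$ in the pointed Gromov-Hausdorff sense as $r\downarrow0$.

\begin{definition}[Euclidean blow-ups]
The space $\X$ has \emph{Euclidean blow-ups} if there is a Borel partition $(A_k)_{k\geq0}$ of $\X$ such that the blow-up at $\mm$-a.e.\ $x\in A_k$ is $\R^k$. In this case we put $T_{\rm GH}\X:=\bigsqcup_kA_k\times\R^k$, and $L^2(T_{\rm GH}\X)$ is the module of its square integrable Borel sections, with the Euclidean pointwise norm.
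\end{definition}

This is the formula by which the bundle is defined in \cite{GP}. We refer to \cite{Gi,GP} for the minimal weak upper gradient $|{\rm D}f|$ and the tangent module $L^2(T\X)$. On PI spaces we have \cite{Ch}
\begin{equation}\label{eq:cheeger}
|{\rm D}f|=\lip f\quad\mm\text{-a.e.,}\qquad\text{for every Lipschitz $f$ with bounded support.}
\end{equation}

\begin{theorem}[{\cite[Theorems 1.2, 1.3 and 1.6]{IPS}}]\label{thm:IPS}
Let $\X$ be a Lipschitz differentiability space which is strongly $\mm$-rectifiable, with partition $(A_k)$. Then there is an isometric embedding of $L^2(T\X)$ in the module of $L^2$-sections of $\bigsqcup_kA_k\times\R^k$, which is onto if and only if \eqref{eq:cheeger} holds.
\end{theorem}

\subsection{Geometric Rigidity}

Besides the classical $L^p$ estimates for the Laplacian and for Fourier multipliers, we shall use the theorem of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}. Combined with the Poincar\'e inequality, it gives for every Lipschitz map $u:\B_r(z)\to\R^n$ an isometry $S$ of $\R^n$ such that
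\begin{equation}\label{eq:FJM}
\frac1r\fint_{\B_r(z)}|u-S|\leq C_n\Big(\fint_{\B_r(z)}\dist^2\big(\nabla u,SO(n)\big)\Big)^{1/2}.
\end{equation}
Here and below, $C_n$ denotes constants depending only on $n$, and integrals on Euclidean sets with no measure displayed are taken with respect to the Lebesgue measure.

\section{Spaces with Euclidean Blow-Ups}
\subsection{Approximate Coordinates}

Fix $n\geq1$ and let $0<\delta<1/10$.

\begin{definition}[$\delta$-coordinates]
A map $\iota:\X\to\R^n$ is a system of \emph{$\delta$-coordinates at $(x,r)$} if its components are $1$-Lipschitz, $\iota(x)=0$,
\[
\big||\iota(y)-\iota(y')|-\sfd(y,y')\big|\leq\delta r\qquad\text{for }y,y'\in B_{r/\delta}(x),
\]
and every point of $\B_{r/(2\delta)}$ is within $\delta r$ of a point of $\iota(B_{r/\delta}(x))$.
\end{definition}

If the blow-up at $x$ is $\R^n$, then $\delta$-coordinates at $(x,r)$ exist for every $\delta$ and all small $r$. Indeed, it is enough to take a sufficiently good Gromov-Hausdorff approximation $\iota'$, replace each component by $\inf_y(\iota'_k(y)+\sfd(\cdot,y))$, and subtract the value at $x$. We shall also need the doubling condition
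\begin{equation}\label{eq:doubling}
0<\mm(B_{2s}(y))\leq D\,\mm(B_s(y))\qquad\text{for }y\in B_{r/\delta}(x),\quad\delta r\leq s\leq r/\delta.
\end{equation}

\begin{lemma}\label{lem:coord}
Let $\iota$ be $\delta$-coordinates at $(x,r)$. The following hold as $\delta\to0$, uniformly for fixed $n,D,\Lambda$.
\begin{itemize}
\item[\rm(i)] If $\iota'$ are $\delta$-coordinates at $(x',r')$, with $\sfd(x,x')\leq\Lambda r$ and $\Lambda^{-1}\leq r'/r\leq\Lambda$, then $\iota'=S\circ\iota+o(r)$ on $B_{\Lambda r}(x)$ for some isometry $S$ of $\R^n$.
\item[\rm(ii)] For every $1$-Lipschitz $f:\X\to\R$ there is a $1$-Lipschitz $f^\iota:\R^n\to\R$ such that $f=f^\iota\circ\iota+o(r)$ on $B_{r/\delta}(x)$.
\item[\rm(iii)] If \eqref{eq:doubling} holds, then $\mm\big(B_{(1+t)r}(x)\setminus B_{(1-t)r}(x)\big)/\mm(B_r(x))\to0$ as $(t,\delta)\to(0,0)$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $r=1$. In (i), the relation $\{(\iota(y),\iota'(y))\}$ distorts distances by $o(1)$ on bounded sets and its domain becomes dense. Along any sequence with $\delta\to0$ it therefore subconverges to the graph of an isometry, and the claim follows by contradiction. For (ii) take $f^\iota(z):=\inf\{f(y)+|z-\iota(y)|:y\in B_{1/\delta}(x)\}$. In (iii), the measures $\iota_*(\mm|_{B_{1/\delta}(x)})/\mm(B_1(x))$ subconverge to a doubling measure on $\R^n$. Such a measure vanishes on spheres, and we conclude again by contradiction.
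\end{proof}

We use the notation $f^\iota$ also componentwise, and put $f^{S\circ\iota}:=f^\iota\circ S^{-1}$ for an isometry $S$.

\subsection{Good Pairs}

From now on $\sfL\geq3\sqrt n+2$ is a constant depending only on $n$, whose value is fixed in the proof of Proposition \ref{prop:modelineq}.

\begin{definition}[Good pair]
The pair $(x,r)$ is \emph{$(\delta,D)$-good} if \eqref{eq:doubling} holds and there are $\delta$-coordinates $\iota$ at $(x,r)$ such that, for every unit vector $\xi$ and every $\sfL$-Lipschitz $u:\X\to\R$,
\begin{equation}\label{eq:coercive}
|u-\xi\cdot\iota|\leq r/D\ \text{ on }B_r(x)\qquad\Longrightarrow\qquad\fint_{B_r(x)}\lip u\,\d\mm\geq1/D.
\end{equation}
\end{definition}

The condition becomes weaker if $\delta$ or $D$ increases.

\begin{proposition}\label{prop:good}
Let $\X$ be a Lipschitz differentiability space. For $\mm$-a.e.\ $x$ at which the blow-up is $\R^n$ there is $D\in\mathbb N$ such that, for every $\delta$, the pair $(x,r)$ is $(\delta,D)$-good for all small $r$.
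\end{proposition}
\begin{proof}
Let $S_j$ be the set of points $x$ with $0<\mm(B_{8s}(x))\leq j\,\mm(B_s(x))$ for all $s<1/j$. These sets cover almost all of $\X$. By \eqref{eq:porous}, for a.e.\ $x\in S_j$, every $\delta$ and all small $r$, each $y\in B_{r/\delta}(x)$ is within $\delta r/2$ of a point of $S_j$. This gives \eqref{eq:doubling} with $D=j$.

Suppose that the statement fails. Then there are $j$ and a bounded set $S$ of positive outer measure with the following property. For every small $\kappa>0$, each $x\in S$ is the centre of arbitrarily small balls $B=B_r(x)$ which satisfy \eqref{eq:doubling} with $(\delta,D)=(\kappa,j)$ and admit $\kappa$-coordinates $\iota$, a unit vector $\xi$ and an $\sfL$-Lipschitz function $u$ with
\[
|u-\xi\cdot\iota|\leq\kappa r\ \text{ on }B,\qquad\fint_B\lip u\,\d\mm\leq\kappa.
\]
For such a ball put $s:=100\kappa r$ and $w_B:=\min\{\dist(u,s\mathbb Z),\sfd(\cdot,\X\setminus B)\}$. Let $y\in B_{r-3s}(x)$. On $B_{2s}(y)$ we have $w_B=\dist(u,s\mathbb Z)$, and the values of $u$ there are $3\kappa r$-dense in $[u(y)-s,u(y)+s]$. Hence some $y'\in B_{2s}(y)$ satisfies $|w_B(y')-w_B(y)|\geq s/5$. On the other hand $\lip w_B\leq\sqrt\kappa$ on $B_{r-3s}(x)$, outside a set of measure at most $\sqrt\kappa\,\mm(B)$.

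Let $\hat S$ be a bounded Borel hull of $S$. By the Vitali theorem, finitely many disjoint closed balls of this kind cover as much of $\hat S$ as we wish. The sum of the corresponding $w_B$ equals their maximum, so it is $\sfL$-Lipschitz. Taking $\kappa$ small and using Lemma \ref{lem:coord}(iii) and Egorov's theorem, we obtain the following. For every $t>0$ there are an $\sfL$-Lipschitz $w:\X\to[0,t]$, a compact $S'\subset\hat S$ with $\mm(\hat S\setminus S')<t$, and $\rho>0$, such that for every $y\in S'$
\[
|w(y')-w(y)|\leq t\,\sfd(y,y')\ \text{ if }\sfd(y,y')\leq\rho,\qquad
|w(y')-w(y)|\geq\tfrac1{10}\sfd(y,y')\ \text{ for some }y'\neq y.
\]
Put $\rho_0:=1$ and choose recursively such $w_i,S'_i$ and $\rho_i<\rho_{i-1}/2$ for $t_i:=2^{-i}\min\{\rho_{i-1},\mm(\hat S)\}/100$. Let $f:=\sum_{i\geq1}w_i$ and $Z:=\bigcap_iS'_i$, so that $\mm(Z)>0$. If $y\in Z$ and $\rho_i\leq\sfd(y,y')\leq\rho_{i-1}$, then
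\[
\sum_{k\neq i}|w_k(y')-w_k(y)|\leq\sfd(y,y')/100.
\]
Thus $|f-f(y)|\leq(\sfL+1)\sfd(\cdot,y)$ on $\X$. The point $y'$ at which $w_i$ has a large increment satisfies $\rho_i<\sfd(y,y')\leq10t_i\leq\rho_{i-1}$, whence $\lip f(y)\geq9/100$. Also $|f-f(y)|\leq\rho_i/100$ on $B_{\rho_i}(y)$, whence $\underline{\lip}\,f(y)\leq1/100$. A Lipschitz extension $g$ of $f|_Z$ satisfies $|f-g|\leq C\sfd(\cdot,Z)$. By \eqref{eq:porous} it obeys the same two bounds a.e.\ on $Z$, which contradicts \eqref{eq:liplip}.
\end{proof}

The next statement is the core of the paper.

\begin{theorem}[Existence of a chart]\label{thm:core}
For every $n,D\geq1$ and $\eps>0$ there is $\delta>0$ with the following property. Let $\X$ be a Lipschitz differentiability space and let $E\subset\X$ have positive outer measure. Assume that for every $x\in E$ the pair $(x,r)$ is $(\delta,D)$-good for all small $r$. Then the closure of $E$ contains an $\eps$-chart of dimension $n$.
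\end{theorem}

We prove it by contradiction in Sections \ref{sec:energy}--\ref{sec:flat}. Thus we fix $n,D,\eps$ and a sequence of counterexamples $(\X,\sfd,\mm,E)$ with $\delta\to0$. The index of the sequence is omitted. The symbol $o(1)$ denotes quantities tending to $0$ along the sequence, uniformly in the points, radii and vectors involved, and all statements are meant to hold far enough along the sequence. For every good pair we fix coordinates $\iota_{x,r}$ as in the definition.

\section{Balls of Almost Maximal Energy}\label{sec:energy}
\subsection{The Energy of a Ball}

Let $(x,r)$ be good, $B:=B_r(x)$ and $\sfd_B:=\sfd(\cdot,\X\setminus B)$. Notice that $\sfd_B\leq3r$. Given an $(\sfL-2)$-Lipschitz function $f$, a \emph{competitor} for $(B,f)$ is an $\sfL$-Lipschitz function $u$ with $|u-f|\leq\sfd_B$ on $\X$. We put
\[
\En_B(f):=\inf\Big\{\fint_B\lip u\,\d\mm\ :\ u\text{ is a competitor for }(B,f)\Big\}\in[0,\sfL].
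\]
The functional $\En_B$ is convex and even, vanishes at $0$, and is unchanged by adding constants.

\begin{lemma}\label{lem:energy}
Let $f,g$ be $(\sfL-2)$-Lipschitz.
\begin{itemize}
\item[\rm(i)] Let $B^i\subset B$ be finitely many disjoint good balls, of radii $r_i$, and let $u_i$ be competitors for $(B^i,f)$. Then $u:=f+\sum_i(u_i-f)$ is a competitor for $(B,f)$, it equals $u_i$ on $B^i$, and $|u-f|\leq3\max_ir_i$.
\item[\rm(ii)] Fix $t\in(0,1)$. If $u$ is $\sfL$-Lipschitz and $|u-f|\leq(1-t)\sfd_B+o(r)$ on $B$, then $\En_B(f)\leq\fint_B\lip u\,\d\mm+o(1)$.
\item[\rm(iii)] If $f=g+o(r)$ on $B$, then $\En_B(f)=\En_B(g)+o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i) the only point to check is the Lipschitz bound for $y\in B^i$ and $y'\in B^j$ with $i\neq j$. It holds because $\sfd_{B^i}(y)$ and $\sfd_{B^j}(y')$ are at most $\sfd(y,y')$. In (ii), the function $\max\{f-\sfd_B,\min\{u,f+\sfd_B\}\}$ is a competitor and equals $u$ on $B_{r-o(r)}(x)$, so Lemma \ref{lem:coord}(iii) applies. For (iii), let $u$ be a competitor for $(B,g)$ and apply (ii) to $(1-t)u+tg$. This gives $\En_B(f)\leq\En_B(g)+t\sfL+o(1)$ for every $t$, and the roles of $f$ and $g$ can be exchanged.
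\end{proof}

For $|\xi|\leq3$ put $a_{x,r}(\xi):=\En_{B_r(x)}(\xi\cdot\iota_{x,r})$. These functions are convex and bounded by $\sfL$, hence equi-Lipschitz on $\B_2$. We measure them with the Hilbert norm
\[
\|b\|^2:=\int b(\xi)^2\,(1-|\xi|^2)_+^4\,\d\xi.
\]

\subsection{Choice of the Ball}

By countable subadditivity there are a rational number $\Theta$, a radius $r_0>0$ and a set $K\subset E$ of positive outer measure such that, for every $x\in K$,
\[
(x,r)\text{ is good and }\|a_{x,r}\|^2\leq\Theta\ \text{ for all }r\leq r_0,\qquad\limsup_{r\downarrow0}\|a_{x,r}\|^2>\Theta-\delta.
\]
Pick $\bar x\in K$ of density $1$ for the closure $\overline K$. Then pick $r\leq r_0/10$ with $\|a_{\bar x,r}\|^2>\Theta-\delta$ and $\mm(B_r(\bar x)\setminus\overline K)\leq\delta\,\mm(B_r(\bar x))$. We multiply $\sfd$ and $\mm$ by constants so that $r=10$ and $\mm(B_{10}(\bar x))=\Leb^n(\B_{10})$, and we write
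\[
B_R:=B_R(\bar x),\qquad F:=\iota_{\bar x,10}.
\]
Passing to a subsequence, $a_{\bar x,10}$ converges uniformly on $\B_2$ to an even convex function $a\geq0$ with $a(0)=0$, and $F_*(\mm|_{B_{10}})$ converges weakly to a measure $\nu_\infty$. By Lemma \ref{lem:coord}(iii), $\nu_\infty$ is concentrated on $\B_{10}$. We have
\begin{equation}\label{eq:maximal}
\mm(B_{10}\setminus\overline K)=o(1),\qquad\|a_{x,r}\|^2\leq\|a\|^2+o(1)\quad\text{for }x\in K,\ r\leq100.
\end{equation}
By \eqref{eq:doubling} it follows that $\sfd(\cdot,K)=o(1)$ on $B_9$.

\begin{lemma}[Covering]\label{lem:cover}
For every $\kappa>0$ there is $\theta=\theta(\kappa,n,D)>0$ with the following property. Let $1\leq R\leq10$ and let $\tau$ be a $1$-Lipschitz function with $\inf\tau>0$ and $\tau\leq1$ on $B_R$. Then there are finitely many disjoint balls $B^i=B_{r_i}(x_i)\subset B_R$ such that
\[
x_i\in K,\qquad\theta\tau(x_i)\leq r_i\leq\kappa\tau(x_i),\qquad\mm\Big(B_R\setminus\bigcup_iB^i\Big)\leq\kappa.
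\]
\end{lemma}
\begin{proof}
Fix a small $t\leq\min\{\kappa,1/10\}$. At stage $k=1,2,\dots$ let $K_k$ consist of the points of $K\cap B_{R-2t}$ lying in no ball $B_{(1+2t)r_i}(x_i)$ with $B^i$ chosen at an earlier stage. Choose a maximal disjoint family of balls $B_{t^k\tau(x)}(x)$ with $x\in K_k$. It is finite by the doubling condition at the points of $K$. If two balls of any stages meet, the values of $\tau$ at their centres differ by a factor at most $2$. Hence the new balls are disjoint from the earlier ones, and their $4$-fold enlargements cover $\overline{K_k}$. Therefore $\sum_k\mm(\overline{K_k})\leq D^2\mm(B_R)$, and $\mm(\overline{K_k})\leq\kappa/2$ for some $k\leq1+2D^2\mm(B_{10})/\kappa$.

Keep the balls of the stages before $k$. What they leave uncovered in $B_R$ lies in the union of $\overline{K_k}$, $B_R\setminus\overline K$, $B_R\setminus B_{R-2t}$ and the annuli $B_{(1+3t)r_i}(x_i)\setminus B^i$. By \eqref{eq:maximal} and Lemma \ref{lem:coord}(iii), this has measure at most $\kappa$ if $t$ is small.
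\end{proof}

\subsection{The Variational Inequality}

For a bounded function $b$ on $\B_1$ define the symmetric matrix
\[
Q(b):=\frac1{20}\int b(\xi)^2\,\nabla^2\big[(1-|\xi|^2)_+^5\big]\,\d\xi,\qquad\text{and put }Q:=Q(a).
\]

\begin{proposition}\label{prop:ineq}
There is $C_0=C_0(n)>0$ such that the following holds for
\[
W(G):=Q:(G-I)+C_0|G-I|^2.
\]
Let $R\in[1,10]$ be such that $\En_{B_R}(\xi\cdot F)\to a(\xi)$ for $|\xi|\leq1$. Let $F':\X\to\R^n$ be $(\sfL-2)$-Lipschitz, with $|F'-F|\leq\frac12\sfd_{B_R}+o(1)$ on $B_R$. Let $B^i=B_{r_i}(x_i)\subset B_R$ be finitely many disjoint balls with $x_i\in K$, and assume that $\max_ir_i=o(1)$ or that $F'=F$. Suppose that
\[
F'=c_i+M_i\,\iota_{x_i,r_i}+o(r_i)\quad\text{on }B^i,
\]
where $c_i\in\R^n$ and the matrices $G_i:=M_iM_i^T$ satisfy $|G_i-I|\leq1/2$. Then the functions $b_i(\xi):=\En_{B^i}(\xi\cdot F')$ satisfy
\begin{equation}\label{eq:ineq}
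\frac12\sum_i\mm(B^i)\|b_i-a\|^2\leq\sum_i\mm(B^i)W(G_i)+C_n\,\mm\Big(B_R\setminus\bigcup_iB^i\Big)+o(1).
\end{equation}
\end{proposition}
\begin{proof}
Glue almost optimal competitors for $(B^i,\xi\cdot F')$ by Lemma \ref{lem:energy}(i), and use Lemma \ref{lem:energy}(ii) if $F'\neq F$. For $|\xi|\leq1$ we get
\[
\mm(B_R)\,a(\xi)\leq\sum_i\mm(B^i)\,b_i(\xi)+\sfL\,\mm\Big(B_R\setminus\bigcup_iB^i\Big)+o(1).
\]
Take the scalar product with $2a\geq0$. Since $2\langle a,b_i\rangle=\|a\|^2+\|b_i\|^2-\|b_i-a\|^2$, this yields
\begin{equation}\label{eq:variance}
\sum_i\mm(B^i)\|b_i-a\|^2\leq\sum_i\mm(B^i)\big(\|b_i\|^2-\|a\|^2\big)+C_n\,\mm\Big(B_R\setminus\bigcup_iB^i\Big)+o(1).
\end{equation}
Fix $i$. By Lemma \ref{lem:energy}(iii) we have $b_i=b+o(1)$ on $\B_1$, where $b(\xi):=a_{x_i,r_i}(M_i^T\xi)$. A change of variables gives
\[
\|a_{x_i,r_i}\|^2=\int b(\xi)^2\sqrt{\det G_i}\,(1-G_i\xi\cdot\xi)_+^4\,\d\xi.
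\]
The weight is of class $C^2$ in $G_i$, and its derivative at the identity is
\[
\tfrac12(1-|\xi|^2)_+^4\,I-4(1-|\xi|^2)_+^3\,\xi\otimes\xi=-\tfrac1{20}\nabla^2\big[(1-|\xi|^2)_+^5\big].
\]
Hence $\|b\|^2\leq\|a_{x_i,r_i}\|^2+Q(b):(G_i-I)+C_n|G_i-I|^2$. The same formula shows that $|Q(b)-Q|\leq C_n\|b-a\|$. By \eqref{eq:maximal} and Young's inequality, if $C_0$ is large then
\[
\|b_i\|^2-\|a\|^2\leq W(G_i)+\tfrac12\|b_i-a\|^2+o(1).
\]
Inserting this in \eqref{eq:variance} we conclude.
\end{proof}

\begin{corollary}\label{cor:Q}
The matrix $Q$ is positive definite, $\nu_\infty=\Leb^n|_{\B_{10}}$, and $\En_{B_R}(\xi\cdot F)\to a(\xi)$ for $|\xi|\leq1$ and $R=1,2$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:cover} with $R=10$, $\tau\equiv1$, and $\kappa\to0$ so slowly that Lemma \ref{lem:coord}(i) gives $F=c_i+O_i\iota_{x_i,r_i}+o(r_i)$ on $B^i$, with $O_i$ orthogonal. Then \eqref{eq:ineq} with $F'=F$ gives $\sum_i\mm(B^i)\|b_i-a\|^2=o(1)$. As the functions are equi-Lipschitz,
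\begin{equation}\label{eq:same}
\sum_i\mm(B^i)\sup_{|\xi|\leq1}|b_i(\xi)-a(\xi)|=o(1).
\end{equation}
For $R=1,2$ the same argument applies after replacing all the balls that meet $B_R$ with $B_R$ itself, which changes the uncovered measure by $o(1)$. This proves the last claim.

Let $e$ be a unit vector. As $a^2$ is convex, $\partial_e^2(a^2)$ is a non-negative measure, and $20\,Qe\cdot e$ is the integral of $(1-|\xi|^2)_+^5$ against it. If this vanishes, then $a^2$ is affine on the segment $[-e,e]$. Being even and null at $0$, it vanishes there. By \eqref{eq:same} and Lemma \ref{lem:energy}(i) we then find $\sfL$-Lipschitz functions $u=e\cdot F+o(1)$ with $\int_{B_{10}}\lip u\,\d\mm=o(1)$, contrary to \eqref{eq:coercive}. Thus $Q$ is positive definite.

Finally, let $v\in C_c^\infty(\B_{10};\R^n)$ and apply \eqref{eq:ineq} to $F':=(\id+tv)\circ F$, for $|t|$ small. Here $M_i=(I+t\nabla v(F(x_i)))O_i$, and in the limit
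\[
\int W\big((I+t\nabla v)(I+t\nabla v)^T\big)\,\d\nu_\infty\geq0.
\]
Equality holds at $t=0$. Differentiating and using $Q:\nabla v=\dv(Qv)$, we get $\int\dv(Qv)\,\d\nu_\infty=0$. Since $Q$ is invertible, $\nu_\infty$ is a multiple of $\Leb^n$ on $\B_{10}$, and the multiple is $1$ by our normalization.
\end{proof}

\section{The Euclidean Model}\label{sec:model}

Let $\eta>0$ be small and fixed along the sequence. Until the end of Section \ref{sec:flat}, constants $C$ may depend on $n,D,Q$, but not on $\eta$. We put $\eta':=\eta^{1/(n+1)}$.

\subsection{The Stopping Scale}

For $x\in K\cap B_8$ and $0<r\leq1$ let
\[
\beta(x,r):=\min_S\frac1r\fint_{\B_r}|F^{\iota_{x,r}}-S|,
\]
where $S$ ranges over the isometries of $\R^n$. We call $(x,r)$ a \emph{stopping pair} if
\[
\beta(x,r)>\eta\qquad\text{or}\qquad\mm(B_r(x))>2\omega_nr^n.
\]
By Lemma \ref{lem:coord}(i) and Corollary \ref{cor:Q}, the radii of the stopping pairs are $o(1)$. Define
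\[
\tau_*(y):=\max\Big\{\sfd(y,K),\ \sup_{(x,r)\text{ stopping}}\big(100r-\sfd(x,y)\big)\Big\},\qquad\tau:=\max\{\tau_*,\tau_0\},
\]
where the number $\tau_0>0$ is chosen so small that $\tau_0=o(1)$ and
\begin{equation}\label{eq:tau0}
\mm\big(B_1\cap\{0<\tau_*\leq\tau_0\}\big)=o(1).
\end{equation}
Both functions are $1$-Lipschitz, and they are $o(1)$ on $B_9$.

Let $y\in B_7$ and $0<s\leq1/10$ with $s\geq\tau_*(y)$. Pick $x\in K$ with $\sfd(x,y)<2s$. Then $(x,10s)$ is not a stopping pair, so
\begin{equation}\label{eq:growth}
\mm(B_s(y))\leq C_ns^n.
\end{equation}
Moreover, for a suitable isometry $S$ the map $J=J_{y,s}:=S\circ\iota_{x,10s}$ satisfies
\begin{equation}\label{eq:J}
\fint_{\B_{10s}(J(x))}|F^J-\id|\leq10\eta s,\qquad|F-J|\leq C_n\eta's\ \text{ on }B_s(y).
\end{equation}
The second bound follows from the first because $F^J-\id$ is $C_n$-Lipschitz. Taking $s$ slightly larger than $\sfd(y,y')+\tau_*(y)$ we obtain
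\begin{equation}\label{eq:bilip}
\big||F(y)-F(y')|-\sfd(y,y')\big|\leq C_n\eta'\big(\sfd(y,y')+\tau_*(y)\big)\qquad\text{for }y,y'\in B_7.
\end{equation}
If this $s$ exceeds $1/10$, then \eqref{eq:bilip} holds simply because $F$ is a system of $\delta$-coordinates.

In view of \eqref{eq:growth} and \eqref{eq:bilip}, our goal is to prove that $\{\tau_*=0\}$ has positive measure. We first smooth $F$ at the scale $\tau$. Write $J_y:=J_{y,\tau(y)}$.

\begin{proposition}\label{prop:Phi}
There is a $C_n$-Lipschitz map $\Phi:B_5\to\R^n$ with the following properties.
\begin{itemize}
\item[\rm(i)] For every $y\in B_5$ there is a smooth diffeomorphism $\Phi_y$ of $\R^n$ such that
\[
\Phi=\Phi_y\circ J_y+o(\tau(y))\ \text{ on }B_{\tau(y)/2}(y),\qquad
\frac{|\Phi_y-\id|}{\tau(y)}+|\nabla\Phi_y-I|+\tau(y)|\nabla^2\Phi_y|\leq C_n\eta.
\]
\item[\rm(ii)] $|\Phi-F|\leq C_n\eta'\tau$. Thus \eqref{eq:bilip} holds on $B_5$ with $\Phi,\tau$ in place of $F,\tau_*$.
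\item[\rm(iii)] For every $z\in\B_4$ there is $y\in B_5$ with $|\Phi(y)-z|\leq\tau(y)/100$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose a maximal family of points $y_i\in B_6$ such that the balls $B_{\tau_i/100}(y_i)$ are disjoint, where $\tau_i:=\tau(y_i)$. The balls $B_{\tau_i/20}(y_i)$ cover $B_6$. Let $\psi\geq0$ be smooth, equal to $1$ on $[0,1/20]$ and to $0$ on $[1/10,\infty)$. On $B_6$ define
\[
\psi_i:=\psi\big(\sfd(\cdot,y_i)/\tau_i\big),\qquad\Phi:=\frac{\sum_i\psi_iJ_{y_i}}{\sum_i\psi_i}.
\]
Fix $y\in B_5$ and put $t:=\tau(y)$. If $\psi_i$ does not vanish identically on $B_{t/2}(y)$, then $\frac5{11}t\leq\tau_i\leq\frac53t$ and $\sfd(y,y_i)\leq\frac23t$. Looking at the points $J_y(y_i)$ we see that there are at most $C_n$ such indices. For each of them, Lemma \ref{lem:coord}(i) gives an isometry $S_i$ with $J_{y_i}=S_i\circ J_y+o(t)$ on $B_{2t}(y)$. By the first bound in \eqref{eq:J}, both $S_i$ and $\id$ are within $C_n\eta t$ of $F^{J_y}$ in mean on $\B_t(J_y(y))$. Being affine, they satisfy $|S_i-\id|+t|\nabla S_i-I|\leq C_n\eta t$ on that ball.

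Let $\bar\psi_i(z):=\psi(|z-J_y(y_i)|/\tau_i)$, so that $\psi_i=\bar\psi_i\circ J_y+o(1)$ on $B_{t/2}(y)$. Let $\gamma\geq1/4$ be a smooth function equal to the identity on $[1/2,\infty)$. Then (i) holds with
\[
\Phi_y:=\id+\frac{\sum_i\bar\psi_i\,(S_i-\id)}{\gamma(\sum_i\bar\psi_i)},
\]
the sums running over the indices above. Item (ii) follows from (i) and \eqref{eq:J}. The map $\Phi$ is $C_n$-Lipschitz on $B_{t/2}(y)$, because there the $\psi_i$ are $C_n/t$-Lipschitz and $|J_{y_i}-J_y|\leq C_nt$. For $\sfd(y,y')\geq t/2$ the Lipschitz bound follows from (ii).

For (iii), start from $y\in B_{4+o(1)}$ with $s:=|\Phi(y)-z|=o(1)$. If $s>\tau(y)/100$, then $|\Phi-J_{y,100s}|\leq C_n\eta's$ on $B_{100s}(y)$. Choosing $y'$ with $J_{y,100s}(y')=z+o(s)$ we get $\sfd(y,y')\leq2s$ and $|\Phi(y')-z|\leq s/2$. We iterate this step. The total displacement is $o(1)$, and the process ends because $\tau\geq\tau_0$.
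\end{proof}

\subsection{The Metric and the Measure of the Model}

We regard $\B_{20}$ as a subset of the flat torus $\T:=\R^n/(40\mathbb Z)^n$. On $\T$ define
\[
\nu:=\Phi_*(\mm|_{B_5}),\qquad
\sigma(z):=\frac1{100}\min\Big\{\sup_{B_5}\tau,\ \inf_{y\in B_5}\big(\tau(y)+\dist(z,\Phi(y))\big)\Big\}.
\]
The function $\sigma$ is positive, $\frac1{100}$-Lipschitz and $o(1)$. Proposition \ref{prop:Phi}(ii) gives
\[
\tau(y)/400\leq\sigma(\Phi(y))\leq\tau(y)/100.
\]
If $s\geq\sigma(z)$ and $\Phi(y)\in\B_s(z)$, then $\tau(y)\leq Cs$ and $\Phi^{-1}(\B_s(z))\subset B_{Cs}(y)$. Thus \eqref{eq:growth} and Corollary \ref{cor:Q} yield
\begin{equation}\label{eq:nu}
\nu(\B_s(z))\leq Cs^n\quad\text{for }s\geq\sigma(z),\qquad\nu\to\Leb^n\ \text{ weakly in }\B_4.
\end{equation}
By a \emph{Whitney cover} of a set we mean a cover by balls $\B_{\sigma(z_k)}(z_k)$ centred in the set, whose halves still cover it and whose doubles have overlap at most $C_n$. For $y\in B_5$ put
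\[
V_y:=\B_{\tau(y)/10}(\Phi(y)),\qquad h_y:=(\nabla\Phi_y\nabla\Phi_y^T)\circ\Phi_y^{-1}-I.
\]
On $V_y$ the function $\sigma$ is comparable to $\tau(y)$.

\begin{proposition}\label{prop:h}
There is a smooth field $h$ of symmetric matrices on $\T$ such that
\[
|h|+\sigma|\nabla h|\leq C\eta\ \text{ on }\T,\qquad h=h_y+o(1)\ \text{ on }V_y\cap\B_3.
\]
Moreover, for every $1$-Lipschitz $f:\X\to\R$ there is a Lipschitz function $\tilde f$ on $\B_3$ such that
\begin{equation}\label{eq:eikonal}
(I+h)\nabla\tilde f\cdot\nabla\tilde f\leq1+o(1)\ \text{ a.e.},\qquad\tilde f=f^{J_y}\circ\Phi_y^{-1}+o(\tau(y))\ \text{ on }V_y\cap\B_3.
\end{equation}
\end{proposition}
\begin{proof}
Put $f_y:=f^{J_y}\circ\Phi_y^{-1}$. Since $f^{J_y}$ is $1$-Lipschitz, $(I+h_y)\nabla f_y\cdot\nabla f_y\leq1$ almost everywhere. Let $z\in V_y\cap V_{y'}\cap\B_4$ and $t:=\tau(y)$. By Proposition \ref{prop:Phi} we have $\sfd(y,y')\leq t/4$, and every point of $\B_{t/20}(z)$ is of the form $\Phi(y'')+o(t)$ with $y''\in B_{t/2}(y)\cap B_{\tau(y')/2}(y')$. Hence on $\B_{t/20}(z)$
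\[
f_{y'}=f_y+o(t),\qquad\Phi_{y'}^{-1}=S\circ\Phi_y^{-1}+o(t),
\]
where $S$ is an isometry relating $J_y$ to $J_{y'}$. The second derivatives of $\Phi_y^{-1}$ and $\Phi_{y'}^{-1}$ are at most $C/t$, so by interpolation the gradients of $\Phi_{y'}^{-1}$ and $S\circ\Phi_y^{-1}$ differ by $o(1)$ at $z$. Thus $h_{y'}(z)=h_y(z)+o(1)$.

By Proposition \ref{prop:Phi}(iii), each ball of a Whitney cover of $\B_4$ lies in some $V_{y_k}$. Let $(\theta_k)$ be a subordinate smooth partition of unity with $|\nabla\theta_k|\leq C/\sigma$. Define $\tilde f:=\sum_k\theta_kf_{y_k}$, and let $h$ be $\sum_k\theta_kh_{y_k}$ multiplied by a fixed cut-off function equal to $1$ on $\B_3$ and supported in $\B_4$. Since $\nabla\tilde f=\sum_k\theta_k\nabla f_{y_k}+o(1)$, the inequality in \eqref{eq:eikonal} follows by convexity. The other claims are immediate.
\end{proof}

Thus $I+h$ plays the role of the Riemannian metric on covectors.

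\subsection{The Variational Inequality in the Model}

We have no control on $\nu$ below the scale $\sigma$, so we shall only integrate against $\nu$ functions that are regular at that scale. Write $\|\cdot\|_p$ for the norm of $L^p(\T)$, and put
\[
\|w\|_{\sigma,p}:=\|w\|_p+\|\sigma\nabla w\|_p,\qquad q:=2n+8.
\]
The operator $\Delta^{-1}$ is understood to annihilate constants.

\begin{lemma}\label{lem:CZ}
For $1<p<\infty$ the operators $\partial_i\partial_j\Delta^{-1}$ are bounded for $\|\cdot\|_{\sigma,p}$, with constants depending only on $n$ and $p$. Moreover $\|w\|_{L^q(\nu)}^2\leq C\|w\|_q\|w\|_{\sigma,q}$.
\end{lemma}
\begin{proof}
Let $\B$ be a ball of a Whitney cover of $\T$, of radius $s$, and let $U:=\Delta^{-1}w$. The interior $W^{2,p}$ estimate for $\nabla U$ minus its mean on $2\B$, together with the Poincar\'e inequality, gives
\[
s\|\nabla^3U\|_{L^p(\B)}\leq C_{n,p}\big(s\|\nabla w\|_{L^p(2\B)}+\|\nabla^2U\|_{L^p(2\B)}\big).
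\]
Summing the $p$-th powers and using $\|\nabla^2U\|_p\leq C_{n,p}\|w\|_p$ we get the first claim. Since $q\geq2n$, the bound \eqref{eq:nu} and the Gagliardo-Nirenberg inequality give
\[
\int_\B|w|^q\,\d\nu\leq Cs^n\sup_\B|w|^q\leq C\|w\|_{L^q(\B)}^{q/2}\big(\|w\|_{L^q(\B)}+\|\sigma\nabla w\|_{L^q(\B)}\big)^{q/2}.
\]
The second claim follows by summing and using the Cauchy-Schwarz inequality.
\end{proof}

For $v:\T\to\R^n$ we write $(\nabla v)_{ij}=\partial_jv_i$ and $G_v:=(I+\nabla v)(I+h)(I+\nabla v)^T$. This is the metric of the model in the coordinates $\id+v$.

\begin{proposition}\label{prop:modelineq}
Let $R\in\{1,2\}$, and let $v\in W^{2,q}(\T;\R^n)$ satisfy $\|v\|_\infty=o(1)$ and $\|\nabla v\|_{\sigma,q}\leq1$. Then
\[
\int_{\B_R}W(G_v)\,\d\nu\geq-C\|\nabla v\|_{\sigma,q}^q-o(1).
\]
\end{proposition}
\begin{proof}
Let $\lambda=\lambda(n)>0$ be small, and let $Z$ be the set of $z\in\B_3$ such that
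\[
\fint_{\B_s(z)}\big(|\nabla v|+\sigma|\nabla^2v|\big)^q\leq\lambda^q\qquad\text{for }\sigma(z)\leq s\leq15.
\]
The $5r$-covering lemma and \eqref{eq:nu} give $\nu(\B_3\setminus Z)\leq C\|\nabla v\|_{\sigma,q}^q$. For $z\in Z$, Morrey's inequality gives on $\B_{\sigma(z)}(z)$
\begin{equation}\label{eq:morrey}
|\nabla v|\leq C_n\lambda,\qquad|\nabla v(z')-\nabla v(z'')|\leq C_n\lambda\big(|z'-z''|/\sigma(z)\big)^{1/2}.
\end{equation}
Hence on $Z':=\B_3\cap\bigcup_{z\in Z}\B_{\sigma(z)/2}(z)$ the maximal function of $\nabla v$, over radii at most $7$, is bounded by $C_n\lambda$. So $v$ is $1$-Lipschitz on $Z'$. Let $\bar v$ be a $\sqrt n$-Lipschitz extension of $v|_{Z'}$ with $\|\bar v\|_\infty=o(1)$, and let $F'$ be a componentwise McShane extension of $(\id+\bar v)\circ\Phi$ to $\X$. The Lipschitz constant of $F'$ is bounded in terms of $n$ only, independently of $\sfL$. \emph{We fix $\sfL$ so that this bound is at most $\sfL-2$.} Notice that $F'=F+o(1)$ on $B_R$.

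Apply Lemma \ref{lem:cover} to $B_R$ and $\tau$. Let $\kappa\to0$ so slowly that the error in Proposition \ref{prop:Phi}(i) at $x_i$ is $o(r_i)$ and that $J_{x_i}=J_{x_i}(x_i)+O_i\iota_{x_i,r_i}+o(r_i)$ on $B^i$, with $O_i$ orthogonal. Discard the balls for which $\Phi(B^i)$ misses $Z$ or is not contained in $\B_R$. The sets $B_R$ and $\Phi^{-1}(\B_R)$ differ only within an annulus of width $o(1)$. Thus the remaining balls cover both of them up to measure $C\|\nabla v\|_{\sigma,q}^q+o(1)$.

For a remaining ball we have $\Phi(B^i)\subset Z'$, because $r_i=o(\tau(x_i))$. By \eqref{eq:morrey} and Proposition \ref{prop:Phi}(i), on $B^i$ it holds
\[
F'=c_i+M_i\,\iota_{x_i,r_i}+o(r_i),\qquad M_i:=\big(I+\nabla v(\Phi(x_i))\big)\,\nabla\Phi_{x_i}(J_{x_i}(x_i))\,O_i.
\]
Moreover $M_iM_i^T=G_v+o(1)$ on $\Phi(B^i)$, and $|M_iM_i^T-I|\leq1/2$ if $\lambda$ and $\eta$ are small. By Corollary \ref{cor:Q}, Proposition \ref{prop:ineq} applies. Since $W\geq-C$ on the uncovered set, \eqref{eq:ineq} gives the claim.
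\end{proof}

\section{Flatness of the Model}\label{sec:flat}

We denote by $\epsilon_\eta$ positive quantities that depend only on $\eta,n,D,Q$ and tend to $0$ with $\eta$. Terms $o(1)$ will be absorbed in positive terms depending on $\eta$. Since $Q$ is positive definite, for a symmetric matrix $A$ and $t>0$ we have
\begin{equation}\label{eq:matrix}
A\leq tI\quad\text{and}\quad Q:A\geq-t\qquad\Longrightarrow\qquad|A|\leq Ct.
\end{equation}

For a unit vector $\xi$ let $f_\xi:=\inf_{y\in B_{10}}(\xi\cdot F(y)+\sfd(\cdot,y))$. This function is $1$-Lipschitz and equals $\xi\cdot F+o(1)$ on $B_{10}$. For $\xi=e_k$ it coincides there with the component $F_k$. On $\B_3$ define
\[
\phi_\xi(z):=\tilde f_\xi(z)-\xi\cdot z,\qquad\tilde F:=(\tilde f_{e_1},\dots,\tilde f_{e_n}).
\]
Then $\sup|\phi_\xi|=o(1)$. Expanding \eqref{eq:eikonal} and using $|h|\leq C\eta$ we get
\begin{equation}\label{eq:lin}
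h\xi\cdot\xi+2\xi\cdot\nabla\phi_\xi+\tfrac12|\nabla\phi_\xi|^2\leq C\eta^2\qquad\text{a.e.\ on }\B_3.
\end{equation}

Proposition \ref{prop:modelineq} only admits uniformly small perturbations, so we shall remove the low frequencies. Let $\varrho_s$ be a standard even mollifier and $Hw:=w-w*\varrho_s$. We let $s\to0$ along the sequence so slowly that $\sup\sigma\leq s$, $\sup|\phi_\xi|=o(s)$, and
\[
\int_{\B_R}\chi*\varrho_s\,\d(\nu-\Leb^n)=o(1)\qquad\text{uniformly for }\|\chi\|_q\leq1,\ R=1,2.
\]
This is possible by \eqref{eq:nu}, since for fixed $s$ the functions $\chi*\varrho_s$ are equibounded and equicontinuous. The operator $H$ is uniformly bounded for each norm $\|\cdot\|_{\sigma,p}$ and commutes with Fourier multipliers. By Morrey's inequality, $\|Hw\|_\infty=o(1)$ if $\|\nabla w\|_q$ is bounded. Finally $\int_{\B_R}H\chi=\int\chi\,H\mathbf 1_{\B_R}=o(1)$, so that
\begin{equation}\label{eq:high}
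\int_{\B_R}\chi\,\d(\nu-\Leb^n)=\int_{\B_R}H\chi\,\d\nu+o(1)\qquad\text{for }\|\chi\|_q\leq1,\ R=1,2.
\end{equation}

\subsection{The Measure}

\begin{lemma}\label{lem:measure}
For $R=1,2$ we have $\big|\int_{\B_R}h\big|\leq C\eta^2$, and
\begin{equation}\label{eq:measure}
\Big|\int_{\B_R}\chi\,\d(\nu-\Leb^n)\Big|\leq C\eta\,(\|\chi\|_q+\eta)^{1/2}\qquad\text{whenever }\|\chi\|_{\sigma,q}\leq1.
\end{equation}
\end{lemma}
\begin{proof}
Put $m_\nu:=\int_{\B_R}Q:h\,\d\nu$ and $m_0:=\int_{\B_R}Q:h$. By the divergence theorem $\int_{\B_R}\xi\cdot\nabla\phi_\xi=o(1)$. Thus integrating \eqref{eq:lin} gives $\int_{\B_R}h\leq C\eta^2I$, and in particular $m_0\leq C\eta^2$.

Let $\|\chi\|_{\sigma,q}\leq1$ and $0<\Lambda\leq\eta^{-1/2}$. Consider $v:=\pm\Lambda\eta\,Q^{-1}\nabla\Delta^{-1}H\chi$, for which $Q:\nabla v=\pm\Lambda\eta H\chi$ and $\|v\|_\infty=o(1)$. By Lemma \ref{lem:CZ},
\[
\|\nabla v\|_{\sigma,q}\leq C\eta^{1/2},\qquad\|\nabla v\|_{L^q(\nu)}^2\leq C\Lambda^2\eta^2\|\chi\|_q.
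\]
We also have $W(G_v)\leq Q:h+2Q:\nabla v+C(\eta^2+|\nabla v|^2+|\nabla v|^4)$. Therefore Proposition \ref{prop:modelineq}, used with both signs, and \eqref{eq:high} give
\begin{equation}\label{eq:test}
2\Lambda\eta\,\Big|\int_{\B_R}\chi\,\d(\nu-\Leb^n)\Big|\leq m_\nu+C\eta^2\big(1+\Lambda^2\|\chi\|_q\big).
\end{equation}
First choose $\chi:=(Q:h)/(\Lambda\eta)$, with $\Lambda$ a constant so large that $\|\chi\|_{\sigma,q}\leq1$. We obtain $2|m_\nu-m_0|\leq m_\nu+C\eta^2$. Together with $m_0\leq C\eta^2$, this gives $|m_\nu|+|m_0|\leq C\eta^2$. The first claim now follows from \eqref{eq:matrix}, and the second from \eqref{eq:test} with $\Lambda:=(\|\chi\|_q+\eta)^{-1/2}$.
\end{proof}

\subsection{The Metric}

Fix $\zeta\in C_c^\infty(\B_2)$ with $\zeta=1$ on $\B_1$, and put $g:=\zeta h$. For a frequency $k\neq0$ of $\T$ let $P_k$ be the orthogonal projection onto $k^\perp$. Define the matrix field $\mathcal Pg$, of mean zero, by $\widehat{\mathcal Pg}(k):=P_k\hat g(k)P_k$. This is the part of $g$ that no infinitesimal change of coordinates can remove.

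\begin{lemma}\label{lem:averaging}
We have $\|\nabla\phi_\xi\|_{L^2(\B_2)}\leq C\eta$ and $\|\mathcal Pg\|_2+\|g*\varrho_s\|_2\leq\epsilon_\eta\eta$.
\end{lemma}
\begin{proof}
The first bound follows by integrating \eqref{eq:lin} and using Lemma \ref{lem:measure}. Let $r_\xi:=h\xi\cdot\xi+2\xi\cdot\nabla\phi_\xi$. This function is at most $C\eta^2$, and its integral on $\B_2$ is at least $-C\eta^2$. Hence its norm is at most $C\eta^2$ in $L^1(\B_2)$, and at most $C\eta$ in $L^2(\B_2)$. By interpolation, and since $\phi_\xi=o(1)$, the function $g_\xi:=g\xi\cdot\xi$ satisfies
\begin{equation}\label{eq:transport}
\big\|g_\xi+2\xi\cdot\nabla(\zeta\phi_\xi)\big\|_{4/3}\leq C\eta^{3/2}.
\end{equation}
As $\nabla(\zeta\phi_\xi)*\varrho_s=o(1)$, we get $\|g*\varrho_s\|_{4/3}\leq C\eta^{3/2}$ by polarization. With $|g|\leq C\eta$, this gives $\|g*\varrho_s\|_2\leq C\eta^{4/3}$.

If $n=1$ then $\mathcal Pg=0$, so assume $n\geq2$. Let $0<t<1/2$, and let $\gamma:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $T_\xi$ be the Fourier multiplier with symbol $\gamma(\xi\cdot k/(t|k|))$ for $k\neq0$, and $0$ for $k=0$. By Mikhlin's theorem its norm on $L^4(\T)$ is at most a constant $C_t$. On the support of the symbol we have $|\xi\cdot k|\leq2t|k|$, so that $\|T_\xi(\xi\cdot\nabla(\zeta\phi_\xi))\|_2\leq Ct\eta$. Testing the function in \eqref{eq:transport} against $T_\xi^2g_\xi$ we find
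\[
\|T_\xi g_\xi\|_2^2\leq Ct\eta\|T_\xi g_\xi\|_2+C_t\eta^{5/2},\qquad\text{hence}\qquad\|T_\xi g_\xi\|_2^2\leq Ct^2\eta^2+C_t\eta^{5/2}.
\]
We now average over $\xi$. The band $\Sigma_k:=\{\xi\in S^{n-1}:|\xi\cdot k|\leq t|k|\}$ has measure comparable to $t$. For a complex symmetric matrix $A$ we have $|A\xi\cdot\xi-P_kAP_k\xi\cdot\xi|\leq2t|A|$ on $\Sigma_k$. A quadratic form on $k^\perp$ is determined by its values on the unit sphere of $k^\perp$, so
\[
\int_{\Sigma_k}|A\xi\cdot\xi|^2\,\d\mathcal H^{n-1}(\xi)\geq C_n^{-1}t\,|P_kAP_k|^2-C_nt^3|A|^2.
\]
Taking $A=\hat g(k)$ and summing over $k\neq0$, Plancherel's identity gives
\[
\|\mathcal Pg\|_2^2\leq\frac Ct\int_{S^{n-1}}\|T_\xi g_\xi\|_2^2\,\d\mathcal H^{n-1}(\xi)+Ct^2\|g\|_2^2\leq\big(Ct+C_t\eta^{1/2}\big)\eta^2.
\]
Since $t$ is arbitrary, the proof is complete.
\end{proof}

The lemma says that some change of coordinates makes the metric flat up to an error $\epsilon_\eta\eta$. We now show that the original coordinates already do so.

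\begin{proposition}\label{prop:flat}
The function $N:=\dist\big(\nabla\tilde F\,(I+h)^{1/2},SO(n)\big)$ satisfies $\int_{\B_1}N^2\leq\epsilon_\eta\eta^2$.
\end{proposition}
\begin{proof}
Define
\begin{gather*}
v:=H\big(-\Delta^{-1}\dv g+\tfrac12\nabla\Delta^{-2}\dv\dv g\big),\\
g_1:=g+\nabla v+\nabla v^T,\qquad g_2:=(I+\nabla v)(I+g)(I+\nabla v)^T-I.
\end{gather*}
The entries of $\nabla v$ are obtained from those of $Hg$ by sums of compositions of operators $\partial_i\partial_j\Delta^{-1}$. So Lemma \ref{lem:CZ} gives $\|\nabla v\|_{\sigma,p}\leq C_p\eta$ for every $p<\infty$, and $\|v\|_\infty=o(1)$. With $e:=k/|k|$ we have
\[
P_kAP_k=A-Ae\otimes e-e\otimes Ae+(Ae\cdot e)\,e\otimes e,
\]
which shows that $g_1=H\mathcal Pg+g*\varrho_s$. Lemma \ref{lem:averaging} and interpolation between $L^2$ and $L^{2q}$ give $\|g_1\|_q\leq\epsilon_\eta\eta$. By H\"older's inequality $\|g_2-g_1\|_{\sigma,q}\leq C\eta^2$. Using Lemma \ref{lem:CZ} once more,
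\[
\|g_2\|_{\sigma,q}\leq C\eta,\qquad\|g_2\|_q+\|g_2\|_{L^q(\nu)}\leq\epsilon_\eta\eta.
\]
On $\B_1$ we have $g_2=G_v-I$, so Proposition \ref{prop:modelineq} gives $\int_{\B_1}Q:g_2\,\d\nu\geq-\epsilon_\eta\eta^2$. By \eqref{eq:measure} with $\chi:=(Q:g_2)/(C\eta)$ we deduce
\begin{equation}\label{eq:nodrift}
\int_{\B_1}Q:g_2\geq-\epsilon_\eta\eta^2.
\end{equation}

Put $\psi_\xi:=\phi_\xi-\xi\cdot v$. Then $\psi_\xi=o(1)$, $\|\nabla\psi_\xi\|_{L^2(\B_1)}\leq C\eta$ and $\nabla\tilde f_\xi=(I+\nabla v)^T\xi+\nabla\psi_\xi$. On $\B_1$ the inequality in \eqref{eq:eikonal} becomes
\begin{equation}\label{eq:eik2}
g_2\xi\cdot\xi+2Y\cdot\nabla\psi_\xi+(I+h)\nabla\psi_\xi\cdot\nabla\psi_\xi\leq o(1),
\end{equation}
where $Y:=(I+h)(I+\nabla v)^T\xi=\xi-\nabla v\,\xi+g_1\xi+h\nabla v^T\xi$. We integrate it against the weight $\rho:=1+\dv v+(\dv v)^2\geq3/4$. The reason for this choice is that
\[
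\|\rho Y-Y_0\|_{L^2(\B_1)}\leq\epsilon_\eta\eta,\qquad\text{where }Y_0:=(1+\dv v)\xi-\nabla v\,\xi
\]
is divergence free. We have $\int_{\B_1}Y_0\cdot\nabla\psi_\xi=o(1)$. Indeed, for $\zeta'\in C_c^\infty(\B_1)$ it holds $\int\zeta'Y_0\cdot\nabla\psi_\xi=-\int\psi_\xi Y_0\cdot\nabla\zeta'=o(1)$, while the remainder is at most $C\|1-\zeta'\|_{L^4(\B_1)}$ because $Y_0$ is bounded in $L^4$. Also $\int|\rho-1||g_2|\leq\epsilon_\eta\eta^2$. Hence \eqref{eq:eik2} yields
\[
\int_{\B_1}g_2\xi\cdot\xi+\frac12\int_{\B_1}|\nabla\psi_\xi|^2\leq\epsilon_\eta\eta^2\qquad\text{for every unit vector }\xi.
\]
In particular $\int_{\B_1}g_2\leq\epsilon_\eta\eta^2I$. By \eqref{eq:nodrift} and \eqref{eq:matrix} we get $|\int_{\B_1}g_2|\leq\epsilon_\eta\eta^2$, and therefore $\int_{\B_1}|\nabla\psi_\xi|^2\leq\epsilon_\eta\eta^2$.

Finally, every matrix $A$ satisfies $\dist(I+A,SO(n))\leq\frac12|A+A^T|+C_n|A|^2$. Using this with $A=\nabla v+h/2$ we obtain on $\B_1$
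\[
N\leq C\Big(|g_1|+|\nabla v|^2+\eta^2+\sum_{k=1}^n|\nabla\psi_{e_k}|\Big),
\]
and each term on the right has norm at most $\epsilon_\eta\eta$ in $L^2(\B_1)$.
\end{proof}

\subsection{The Stopping Region}

\begin{proof}[Proof of Theorem \ref{thm:core}]
We estimate the measure of $Z:=\overline K\cap B_{1/3}\cap\{\tau_*>\tau_0\}$. Given $y\in Z$, consider the stopping pairs $(x,r)$ with $100r-\sfd(x,y)>\tau_0$, and choose one whose radius exceeds half the supremum of their radii. We claim that
\begin{equation}\label{eq:top}
100r\leq\tau(x)\leq200r.
\end{equation}
The first inequality holds by definition. If the second failed then, as $x\in K$ and $\tau_0<100r$, there would be a stopping pair $(x',r')$ with $100r'-\sfd(x,x')>200r$. It would satisfy $r'>2r$ and $100r'-\sfd(x',y)>\tau_0$, contrary to our choice.

Thus $Z$ is covered by the balls $B_{100r}(x)$ of the chosen pairs. By the $5r$-covering lemma we can select finitely many of these pairs $(x_k,r_k)$ so that the balls $\B^k:=\B_{2r_k}(\Phi(x_k))$ are disjoint and their $C$-fold enlargements cover $\Phi(Z)$. By \eqref{eq:top} we have $\B^k\subset V_{x_k}\cap\B_1$ and $\sigma\leq Cr_k$ on $\B^k$. So \eqref{eq:nu} gives $\mm(Z)\leq C\sum_kr_k^n$. There are two kinds of indices.

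Suppose that $\beta(x_k,r_k)>\eta$, and write $(x,r)=(x_k,r_k)$. The map $\Phi_x$ sends $\B_r(J_x(x))$ into $\B^k$, and on the former ball $u:=\tilde F\circ\Phi_x$ equals $F^{J_x}+o(r)$ by \eqref{eq:eikonal}. By the polar decomposition, $\nabla\Phi_x$ is $(I+h_x)^{1/2}\circ\Phi_x$ times a rotation. Hence $\dist(\nabla u,SO(n))=N\circ\Phi_x+o(1)$. From \eqref{eq:FJM} and Lemma \ref{lem:coord}(i) we get
\[
\eta^2<\beta(x,r)^2\leq Cr^{-n}\int_{\B^k}N^2+o(1).
\]
By Proposition \ref{prop:flat}, the sum of $r_k^n$ over these indices is at most $\epsilon_\eta$.

For the other indices $\mm(B_{r_k}(x_k))>2\omega_nr_k^n$. By Proposition \ref{prop:Phi}(i), $\Phi$ maps $B_{r_k}(x_k)$ into $\B_{(1+C\eta)r_k}(\Phi(x_k))$. Take $\chi_k\in C_c^\infty(\B^k;[0,1])$ equal to $1$ on this last ball, with $|\nabla\chi_k|\leq C/r_k$ and $\int\chi_k\leq\frac32\omega_nr_k^n$. Then $\int\chi_k\,\d(\nu-\Leb^n)\geq\frac12\omega_nr_k^n$, and the sum $\chi$ of these functions has $\|\chi\|_{\sigma,q}\leq C$. By \eqref{eq:measure}, the sum of $r_k^n$ over these indices is at most $C\eta$.

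We have proved that $\mm(Z)\leq\epsilon_\eta$. By \eqref{eq:maximal}, \eqref{eq:tau0} and Corollary \ref{cor:Q},
\[
\mm\big(B_{1/3}\cap\{\tau_*=0\}\big)\geq3^{-n}\omega_n-\epsilon_\eta-o(1).
\]
If $\eta$ is small, this set contains a compact set $U\subset\overline K$ of positive measure, and by \eqref{eq:bilip} the map $F$ is $(1+\eps)$-biLipschitz on $U$. By \eqref{eq:growth}, the measure $F_*(\mm|_U)$ gives mass at most $Cs^n$ to every ball of radius $s$, so it is absolutely continuous. Thus $(U,F)$ is an $\eps$-chart contained in the closure of $E$. This contradicts the choice of the sequence.
\end{proof}

\section{Equivalence of \texorpdfstring{$L^2(T\X)$ and $L^2(T_{\rm GH}\X)$}{the Two Tangent Modules}}

\begin{theorem}[Rectifiability and equivalence of the tangent modules]\label{thm:main}
Let $(\X,\sfd,\mm)$ be a Lipschitz differentiability space.
\begin{itemize}
\item[\rm(i)] Let $A\subset\X$ be a Borel set such that the blow-up at $\mm$-a.e.\ point of $A$ is $\R^n$. Then for every $\eps>0$ almost all of $A$ is covered by countably many disjoint $\eps$-charts of dimension $n$.
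\item[\rm(ii)] If $\X$ has Euclidean blow-ups, then it is strongly $\mm$-rectifiable and there is an isometric embedding of modules $L^2(T\X)\to L^2(T_{\rm GH}\X)$, which is onto if and only if \eqref{eq:cheeger} holds.
\end{itemize}
In particular, $L^2(T\X)$ and $L^2(T_{\rm GH}\X)$ are isometrically isomorphic on every PI space with Euclidean blow-ups.
\end{theorem}
\begin{proof}
If $n=0$, almost every point of $A$ is isolated and (i) is trivial. Let $n\geq1$ and take a maximal disjoint family of $\eps$-charts of dimension $n$ contained in $A$. It is countable, since charts have positive measure. If it does not cover almost all of $A$, the remainder contains a compact set $A'$ of positive measure. For some $D$, the set $E$ of points of $A'$ at which the conclusion of Proposition \ref{prop:good} holds with that $D$ has positive outer measure. Theorem \ref{thm:core} gives a further chart in $\overline E\subset A'$, contrary to maximality. This proves (i).

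Applying (i) to each $A_k$ we obtain strong $\mm$-rectifiability, and the rest of (ii) is Theorem \ref{thm:IPS}. PI spaces are Lipschitz differentiability spaces and satisfy \eqref{eq:cheeger}, which gives the last claim.
\end{proof}

The differentiability assumption is also necessary, in the following sense.

\begin{corollary}[Characterization of strong rectifiability]\label{cor:char}
Let $(\X,\sfd,\mm)$ satisfy \eqref{eq:porous}, as doubling spaces do. Then $\X$ is strongly $\mm$-rectifiable if and only if it is a Lipschitz differentiability space with Euclidean blow-ups.
\end{corollary}
\begin{proof}
One implication is Theorem \ref{thm:main}. The other is known (see \cite{GP,IPS}), and we recall the argument. Let $(U,\varphi)$ be an $\eps$-chart of dimension $k$, with $\varphi$ extended to a Lipschitz map on $\X$. For a.e.\ $x\in U$ we have $\sfd(y,U)=o(\sfd(y,x))$ as $y\to x$, and $\varphi(x)$ has density $1$ for $\varphi(U)$. Thus Rademacher's theorem, applied to $f\circ(\varphi|_U)^{-1}$, gives the a.e.\ differentiability of any Lipschitz $f$ with respect to $\varphi$. For the same reasons, the ball of radius $R$ of $(\X,\sfd/r,x)$ is within $C\eps R$ of the Euclidean one for all small $r$. Letting $\eps\to0$ along a sequence, the blow-up is $\R^k$ a.e.\ on $A_k$.
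\end{proof}

\begin{corollary}[Almost flat PI spaces]\label{cor:eps}
Let $\X$ be a PI space, $n\geq1$ and $\eps>0$. There is $\delta>0$, depending only on $n$, $\eps$ and the doubling and Poincar\'e constants, with the following property. If $A$ is a Borel set and $\delta$-coordinates with values in $\R^n$ exist at $(x,r)$ for every $x\in A$ and all small $r$, then almost all of $A$ is covered by countably many $\eps$-charts of dimension $n$.
\end{corollary}
\begin{proof}
Let $\lambda$ be the dilation constant in the Poincar\'e inequality, and let $u$ satisfy the assumption in \eqref{eq:coercive}. If $\delta$ and $1/D$ are small, $B_{r/\lambda}(x)$ contains two balls of radius $r/(8\lambda)$ on which the values of $u$ differ by at least $r/(2\lambda)$. The doubling and Poincar\'e inequalities then give
\[
c\leq\fint_{B_r(x)}(\lip u)^2\,\d\mm\leq\sfL\fint_{B_r(x)}\lip u\,\d\mm,
\]
with $c>0$ depending only on their constants. So $(x,r)$ is $(\delta,D)$-good, with $D$ depending only on those constants and on $n$. We conclude by Theorem \ref{thm:core} and the exhaustion argument above.
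\end{proof}

\section{Normed Blow-Ups}\label{sec:example}

In this last section we show that Theorem \ref{thm:main} depends on the norm of the blow-ups, and not only on their linear structure.

\begin{theorem}\label{thm:example}
There is a distance $\sfd$ on $\R^3$, inducing the usual topology, such that $(\R^3,\sfd,\Leb^3)$ is doubling, supports a weak $(1,1)$-Poincar\'e inequality and has blow-up $(\R^3,\|\cdot\|_{\ell^1})$ at almost every point, while its tangent module has dimension $2$. This space has no $\eps$-chart, for any $\eps$ and any dimension.
\end{theorem}

We first build the function $\alpha$ mentioned in the introduction. Here $\osc_I\alpha:=\sup_I\alpha-\inf_I\alpha$, and $c,C$ are positive absolute constants.

\begin{lemma}\label{lem:alpha}
There is a Borel function $\alpha:\R\to[0,1]$ with the following properties.
\begin{itemize}
\item[\rm(i)] $0<\osc_{2I}\alpha\leq C\fint_I|\alpha-t|$ for every non-trivial compact interval $I$ and every $t\in\R$.
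\item[\rm(ii)] For a.e.\ $x$, with $I_r:=[x-r,x+r]$, we have $\osc_{I_r}\alpha\to0$ as $r\downarrow0$. Moreover, for every $\kappa>0$, $\osc_{I'}\alpha/\osc_{I_r}\alpha\to1$ uniformly among the intervals $I'\subset I_r$ with $|I'|\geq\kappa r$.
\end{itemize}
\end{lemma}
\begin{proof}
To each half-open $4$-adic interval $I$ of length at most $1$ we attach a \emph{state} $(J,N,s_-,s,s_+)$. Here $J=[\ell,\ell']$ is an interval, $N\geq1$, $s$ is the position of a walk on $\mathbb Z$ started at $0$, and $s_-,s_+$ are its running minimum and maximum. The \emph{range} of $I$ is
\[
R_I:=\Big[\ell+\frac{s_+}{4N}|J|,\ \ell'+\frac{s_-}{4N}|J|\Big].
\]
Unit intervals have state $([0,1],1,0,0,0)$. The first and the last child of $I$ inherit its state. In the second child $s$ increases by $1$, in the third it decreases by $1$, and $s_\pm$ are updated. If this makes $|s|=N$, we compute the range $R$ by the formula above and \emph{restart}, replacing the state by $(R,N+1,0,0,0)$.

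The range of a child is contained in $R_I$ and has length at least $(1-\frac1{2N})|R_I|$. From one restart to the next, the length of the range is multiplied by a factor in $[\frac12,\frac34]$. Along the intervals containing a.e.\ $x$, the position $s$ performs a lazy symmetric random walk. So there are infinitely many restarts, $N\to\infty$, and the ranges shrink to a point. Define $\alpha(x):=\min\bigcap_{I\ni x}R_I$ for every $x$. Always choosing the second child, or always the third, we see that the endpoints of $R_I$ are the supremum and the infimum of $\alpha$ on $I$.

We claim that $\fint_I|\alpha-t|\geq c|R_I|$ for $4$-adic $I$. Suppose first that $I$ has state $(J,N,0,0,0)$. By reflection, $\alpha$ is distributed on $I$ symmetrically about the midpoint $m$ of $J$. With probability at least $1/3$ the walk reaches $N$ with $s_-\geq-N/2$, and then the midpoint at the next restart is at least $m+|J|/16$. Using the symmetry at that restart, $\alpha\geq m+|J|/16$ on at least a sixth of $I$. Likewise $\alpha\leq m-|J|/16$ on a sixth of $I$, and the claim follows. A general $I$ is partitioned, up to a null set, into the intervals where the next restart occurs, whose ranges have length at least $|R_I|/2$. This proves the claim.

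Now let $I$ be any compact interval with $0<|I|\leq1$. Cover it by two adjacent $4$-adic intervals of the same length, lying in $[|I|,4|I|)$. If they have a least common ancestor $I_0$, their states are those of two children of $I_0$, and we let $N_0$ be the value of $N$ at $I_0$. Otherwise both have the initial state, and we put $N_0:=1$. An interval $I'\subset I$ with $|I'|\geq4^{-k}|I|$ contains a $4$-adic interval $I''$ lying $k+2$ generations below one of the two. Hence
\[
\osc_{I'}\alpha\geq|R_{I''}|\geq\Big(1-\frac1{2N_0}\Big)^{k+3}\osc_I\alpha.
\]
Together with the claim, this gives (i) for $|I|\leq1/2$. For longer intervals, apply the claim to the $4$-adic intervals of length $1/16$ that they contain. For a.e.\ $x$ and $I=I_r$, the ancestor $I_0$ shrinks to $x$ as $r\downarrow0$. Thus $|R_{I_0}|\to0$ and $N_0\to\infty$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
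Declare that the segments from $(x,y,z)$ to $(x+t,y,z)$ and to $(x,y+t,z+\alpha(x)t)$ have length $|t|$. Let $\sfd$ be the infimum of the lengths of finite chains of such segments. The three coordinate functions are $1$-Lipschitz for $\sfd$.

\medskip\noindent\textsc{Balls.} Fix $p=(x,y,z)$ and $r>0$, and put $I:=[x-r,x+r]$. Let $\|\cdot\|$ be the $\ell^1$ norm in the basis $(1,0,0)$, $(0,1,\inf_I\alpha)$, $(0,1,\sup_I\alpha)$. The vectors $(0,1,\alpha(x'))$ with $x'\in I$ have norm $1$. So a chain from $p'$ to $p''$ within $I\times\R^2$ has length at least $\|p'-p''\|$.

Conversely, let $p'=(x',w')$ and $p''=(x'',w'')$ lie in $I\times\R^2$. Given $x_0,x_1\in I$ with $\alpha(x_0)\neq\alpha(x_1)$, write
\begin{equation}\label{eq:chain}
w''-w'=s_0(1,\alpha(x_0))+s_1(1,\alpha(x_1)).
\end{equation}
We join $p'$ to $p''$ by five segments: move to $x_0$, advance by $s_0$, move to $x_1$, advance by $s_1$, move to $x''$. Letting $\alpha(x_0)$ and $\alpha(x_1)$ tend to the extreme values gives $\sfd(p',p'')\leq\|p'-p''\|+6r$. Therefore
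\[
B_r(p)\subset\{p':\|p'-p\|<r\}\subset B_{7r}(p).
\]
It follows that $\sfd$ is a complete distance inducing the usual topology. Lemma \ref{lem:alpha}(i) implies $\osc_{2I}\alpha\leq C\osc_I\alpha$. Hence $\Leb^3(B_r(p))$ is comparable to $r^3\osc_I\alpha$, and $\Leb^3$ is doubling. By Lemma \ref{lem:alpha}(ii), for a.e.\ $p$ the factor $\osc_I\alpha$ tends to $0$ more slowly than any power of $r$. At a.e.\ point of a chart of dimension $k$, the measure of small balls would instead be comparable to $r^k$. So there are no charts.

\medskip\noindent\textsc{Blow-ups.} Let $x$ be as in Lemma \ref{lem:alpha}(ii) and let $r\downarrow0$. We can then choose $x_0,x_1$ within $o(r)$ of $x'$, with $\alpha(x_0),\alpha(x_1)$ within $o(\osc_I\alpha)$ of the extreme values. This gives $\sfd(p',p'')\leq\|p'-p''\|+o(r)$ whenever $\|p'-p\|,\|p''-p\|<r$. For $p',p''\in B_{r/3}(p)$ the almost shortest chains stay in $I\times\R^2$, so that $\|p'-p''\|\leq\sfd(p',p'')$. Hence the blow-up at $p$ is $(\R^3,\|\cdot\|_{\ell^1})$.

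\medskip\noindent\textsc{Poincar\'e inequality.} Let $p$ and $r$ be arbitrary again, and put $\Pi_t:=\{w:\|(x,w)-p\|<t\}$. By Lemma \ref{lem:alpha}(i), the set $\Gamma$ of pairs $(x_0,x_1)\in I^2$ with $|\alpha(x_0)-\alpha(x_1)|\geq c\osc_I\alpha$ has measure at least $cr^2$. For such a pair and $p',p''\in I\times\Pi_r$ we have $|s_0|,|s_1|\leq Cr$ in \eqref{eq:chain}, so the chain lies in $I\times\Pi_{Cr}$.

Let $G$ be an upper gradient of $u$, and bound $|u(p')-u(p'')|$ by the integral of $G$ along the chain. Keep $x',x'',x_0,x_1$ and $w''-w'$ fixed and integrate in $w'$, which just translates the chain. Each of the three segments parallel to the $x$-axis contributes at most $\int_{I\times\Pi_{Cr}}G$. The other two contribute at most $Cr\int_{\Pi_{Cr}}G(x_j,\cdot)$, whose average over $\Gamma$ is at most $C\int_{I\times\Pi_{Cr}}G$. Averaging in the remaining variables we get
\[
\fint_{I\times\Pi_r}\fint_{I\times\Pi_r}|u(p')-u(p'')|\leq Cr\fint_{I\times\Pi_{Cr}}G.
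\]
Both boxes lie between $B_r(p)$ and a fixed multiple of it, so this is a weak $(1,1)$-Poincar\'e inequality.

\medskip\noindent\textsc{Tangent module.} For constants $s,t$ we have $\lip(sx+ty)=\max\{|s|,|t|\}$, so $\d x$ and $\d y$ are independent by \eqref{eq:cheeger}. Since $\alpha$ is continuous a.e., $\lip(z-ty)\leq|\alpha(x)-t|$ a.e.\ for every rational $t$. Thus $\d z=\alpha\,\d y$.

Let $u$ be $\sfd$-Lipschitz with compact support, and let $u_j$ be its mollifications in the variables $(y,z)$. Translations in these variables are isometries, so the $u_j$ are equi-Lipschitz for $\sfd$. Each $u_j$ is also Lipschitz for the Euclidean distance, and $\lip(u_j-\lambda)\leq C|\nabla u_j-\nabla\lambda|$ a.e.\ for every rational linear function $\lambda$. It follows that
\[
\d u_j=\partial_xu_j\,\d x+(\partial_yu_j+\alpha\,\partial_zu_j)\,\d y.
\]
On a PI space $W^{1,2}$ is reflexive and compactly supported Lipschitz functions are dense in it \cite{Ch}. Hence $u_j\rightharpoonup u$ in $W^{1,2}$, and $\d x,\d y$ generate the cotangent module on every bounded set. Therefore this module and its dual have dimension $2$.
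\end{proof}

\end{document}
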